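# Embedding Novikov-type algebras: arbitrary families of derivations and the special identities of Gelfand–Dorfman algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnikov and Sartayev proved that every noncommutative Novikov algebra over a field embeds into an associative algebra with one derivation. We extend this theorem to any commutative ground ring and any family of derivations, subject to any homogeneous Lie relations. Using an infinite family of derivations, we then solve the embedding problem for Gelfand–Dorfman algebras into differential Poisson algebras. In characteristic zero, the special identities have an independent basis with two identities in each even degree $4,6,8,\dots$. In particular, the known identities of degree four do not suffice, and no finite set does.

## 1. Introduction

Algebras need not have a unit.

### 1.1. Known results

Dzhumadil'daev and Löfwall [DL] realized the free Novikov algebra inside the free commutative differential algebra. Bokut, Chen and Zhang [BCZ] proved that every Novikov algebra embeds into a commutative differential algebra. The main theorem of Kolesnikov and Sartayev [KS1] is the noncommutative analogue: over a field, two identities of degree three, due to Loday, characterize the subalgebras of associative differential algebras under $x\prec y=x\,d(y)$ and $x\succ y=d(x)\,y$.

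Three related lines of work are relevant.

*Other varieties, one derivation.* By [KMS] and [KS3], the embedding theorem holds in characteristic zero for every 2-variety, provided the given algebra satisfies **all** identities of the derived operations. These results do not determine the identities, and [KS3] shows that those of degree three need not suffice.

*Several derivations.* Wang, Guo and Zhang [WGZ] consider four classes of multi-Novikov algebras, according to whether the product is commutative and whether the derivations commute. For a commutative product, the free algebras over a field are described in [BD] and [WGZ]. For a noncommutative product and several derivations, I know of no earlier embedding theorem or description of the free algebra.

*Poisson algebras.* A Gelfand–Dorfman (GD) algebra is *special* if it embeds into a differential Poisson algebra. Two special identities of degree four were found in [KSO]. By [KS2], special GD algebras form a variety, and these two identities imply all special identities of degree at most five. Whether they imply all special identities is recorded as an open problem in [G26, Remark 2.3].

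### 1.2. The embedding theorem

Let $K$ be a commutative ring and $\Omega$ a set. An *$\Omega$-differential algebra* is an associative $K$-algebra with derivations $\partial_a$, $a\in\Omega$, which need not commute. The operations
$$x\prec_a y=x\,\partial_a y,\qquad x\succ_a y=(\partial_a x)\,y$$
satisfy
$$x\succ_a(y\prec_b z)=(x\succ_a y)\prec_b z,\tag{N1}$$
$$(x\prec_b y)\succ_a z-x\succ_a(y\succ_b z)=x\prec_a(y\succ_b z)-(x\prec_b y)\prec_a z.\tag{N2}$$
Indeed, both sides of (N1) equal $(\partial_ax)y(\partial_bz)$, and both sides of (N2) equal $x(\partial_a\partial_by)z$.

Call a $K$-module with bilinear operations satisfying (N1) and (N2) an *$\Omega$-Novikov algebra*. This is the most general class in [WGZ]. Call it *symmetric* if $x\prec_ay=y\succ_ax$. In that case, writing $\circ_a$ for $\prec_a$, the axioms are equivalent to
$$(x\circ_ay)\circ_bz=(x\circ_bz)\circ_ay,\tag{C1}$$
$$x\circ_a(y\circ_bz)-(x\circ_ay)\circ_bz=y\circ_a(x\circ_bz)-(y\circ_ax)\circ_bz.\tag{C2}$$
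For $|\Omega|=1$ these define Novikov algebras.

**Theorem A.** *Let $D$ be an $\Omega$-Novikov algebra over any commutative ring. There is a $\mathbb Z$-graded $\Omega$-differential algebra $A$, with all $\partial_a$ of degree $1$, such that:*

1. *$A_{-1}=D$ as an $\Omega$-Novikov algebra.*
2. *A homogeneous Lie polynomial $r$ of degree $k\ge1$ in the $\partial_a$ vanishes on $A$ if and only if $D$ satisfies*
$$x_1\cdots x_i\;r(y)\;x_{i+1}\cdots x_k=0\qquad(0\le i\le k).\tag{1}$$

*If $D$ is symmetric, $A$ can be chosen commutative.*

By Proposition 1 below, the expressions in (1) are polynomials in the operations $\prec_a,\succ_a$. They must vanish whenever $D$ embeds into an algebra on which $r=0$. So Theorem A gives necessary and sufficient identities for embeddability under any set of homogeneous Lie relations.

For example, $D$ embeds into an associative algebra with *commuting* derivations exactly when the three expressions
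$$(x\succ_by)\succ_az-x\succ_b(y\succ_az),\quad (x\prec_by)\succ_az-x\succ_a(y\succ_bz),\quad x\prec_a(y\prec_bz)-(x\prec_ay)\prec_bz$$
are symmetric in $a,b$. This settles embeddability for all four classes of [WGZ].

The main theorem of [KS1] is the case of part 1 in which $K$ is a field and $|\Omega|=1$. Proposition 4 extends the 2-variety embedding theorem of [KMS, KS3] in the same way.

### 1.3. The Poisson embedding problem

Now let $K$ be a field. A *GD algebra* is a space $V$ with a Novikov product $\circ$ and a Lie bracket such that
$$x\circ[y,z]=[y,x\circ z]-[y,x]\circ z-[z,x\circ y]+[z,x]\circ y.\tag{GD}$$
It is special if it embeds into a Poisson algebra with a derivation $d$ of both operations, so that $x\circ y=x\,d(y)$ and $[x,y]=\{x,y\}$.

Let $\mathcal H$ be the universal enveloping algebra of the Lie algebra $V$. It acts on bilinear maps $\mu:V\times V\to V$ by
$$(z\cdot\mu)(x,y)=[z,\mu(x,y)]-\mu([z,x],y)-\mu(x,[z,y])\qquad(z\in V).$$
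For $u\in\mathcal H$, let $\circ_u$ be the result of applying $u$ to $\circ$.

For $t\in V$, put $R_tx=x\circ t$ and $T=\operatorname{ad}t$. For $m\ge1$, let
$$P_m(t)=\sum_{j=0}^{2m-1}(-1)^j\binom{2m-1}{j}\,T^{2m-1-j}R_t\,T^{j},$$
which is the $(2m-1)$-fold commutator $[T,[T,\dots[T,R_t]\dots]]$. Consider the following two identities of degree $2m+2$:
$$P_m(t)(x\circ t)=\big(P_m(t)x\big)\circ t,\tag{$\mathrm I_m$}$$
$$x\circ P_m(t)y-y\circ P_m(t)x=P_m(t)(x\circ y-y\circ x).\tag{$\mathrm{II}_m$}$$

**Theorem B.** *For a GD algebra $V$ over a field of characteristic not $2$, the following are equivalent:*

1. *$V$ is special.*
2. *(C1) and (C2) hold for all $a,b\in\mathcal H$.*

*In characteristic zero, they are also equivalent to:*

3. *$V$ satisfies $(\mathrm I_m)$ and $(\mathrm{II}_m)$ for all $m\ge1$.*

**Theorem C.** *Suppose $\operatorname{char}K\ne2$. None of the identities $(\mathrm I_m),(\mathrm{II}_m)$, $m\ge1$, follows from the others and the GD axioms. For every $m\geq1$ there is a non-special GD algebra of dimension $2m+2$ that satisfies all special identities of degree less than $2m+2$. Hence the variety of special GD algebras is not finitely based.*

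The case $m=2$ answers the open problem above negatively, with a six-dimensional counterexample.

The weight grading comes from [DL]. The passage from free algebras to their quotients follows [KS1, KMS]. Induction on the number of underived letters is used in [KMS] to prove a spanning statement; here we use it to find all relations. The proofs below do not depend on the earlier embedding theorems.

## 2. The free algebra

We treat the associative and commutative cases together, over any commutative ring $K$.

For a word $\theta=a_1\dots a_k$ in $\Omega$, put $\partial_\theta=\partial_{a_1}\cdots\partial_{a_k}$. A *letter* $\partial_\theta x$ has *order* $k$ and *weight* $k-1$. It is *bare* if $k=0$ and *derived* otherwise. Weights add under multiplication. The Leibniz rule reads
$$\partial_\theta(fg)=\sum(\partial_{\theta'}f)(\partial_{\theta''}g),$$
where the sum runs over the $2^k$ splittings of $\theta$ into two complementary subsequences.

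Let $\mathcal O(n)$ be the free $K$-module on the associative (respectively, commutative) differential monomials of weight $-1$ that are multilinear in $n$ given variables. Such a monomial has total order $n-1$. Substitution makes $\mathcal O$ an operad.

Let $\mathcal N$ be the operad of $\Omega$-Novikov (respectively, symmetric $\Omega$-Novikov) algebras. Let $\tau:\mathcal N\to\mathcal O$ be the morphism that expands the operations.

**Proposition 1.** *The morphism $\tau$ is an isomorphism.*

*Proof.* We use induction on the arity $n$. The cases $n\le2$ are clear, so let $n\ge3$. For $v\in\mathcal O(l)$ with $l<n$, write $\hat v=\tau^{-1}(v)$.

A *pair* in a monomial $u\in\mathcal O(n)$ consists of one bare letter and one derived letter. In the associative case we require them to be adjacent. Since the total order is $n-1$, both kinds of letter occur in $u$, so $u$ has a pair.

Let $e$ be a pair of the form $x\,(\partial_\theta\partial_ay)$ or $(\partial_\theta\partial_ax)\,y$. Replace it by $\partial_\theta w$, where $w$ is a new variable, to obtain $u/e\in\mathcal O(n-1)$. Define $[u,e]\in\mathcal N(n)$ by substituting $w=x\prec_ay$, respectively $w=x\succ_ay$, into $\widehat{u/e}$. The Leibniz rule gives
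$$\tau[u,e]=u+\sum_i u_i,\tag{2}$$
where each $u_i$ differs from $u$ only in the two letters of $e$, and both of these are derived in $u_i$.

Every nonassociative monomial of degree $n$ contains a product of two variables. So, by the induction hypothesis, the elements $[u,e]$ span $\mathcal N(n)$.

Let $G_s$ be the span of those $[u,e]$ for which $u$ has at most $s$ bare letters. Thus $G_0=0$. If $u$ has exactly $s$ bare letters, call two of its pairs $e,e'$ *equivalent* when $[u,e]-[u,e']\in G_{s-1}$.

It suffices to show that all pairs of each $u$ are equivalent. Indeed, choose one pair $e_u$ in each $u$. The elements $[u,e_u]$ then span $\mathcal N(n)$, by induction on $s$. By (2), their images are unitriangular with respect to the monomial basis, and so form a basis of $\mathcal O(n)$.

We establish three rules.

**(a) Disjoint pairs $e,e'$ are equivalent.** Contract both pairs to obtain $v\in\mathcal O(n-2)$, and make both substitutions in $\hat v$.

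Make the substitution for $e'$ first. By the Leibniz rule and the induction hypothesis, the result is $\widehat{u/e}+\sum\hat v_i$. Here each $v_i$ differs from $u/e$ only in the letters of $e'$, which are both derived. The substitution for $e$ now gives $[u,e]$ modulo $G_{s-1}$. Substituting in the other order shows that the same element equals $[u,e']$ modulo $G_{s-1}$.

**(b) Two pairs sharing a derived letter of order at least $2$ are equivalent.** Here $u$ contains $x(\partial_\theta\partial_a\partial_by)z$. Replace these three letters by $\partial_\theta w$ to obtain $v\in\mathcal O(n-2)$, and substitute the four terms of (N2) for $w$ in $\hat v$.

In each term, substitute the outer operation first and expand in arity $n-1$. Then substitute the inner operation. The result is a sum of elements $[u',e]$ over the splittings of $\theta$, as in the table, where a pair is named by its variables.

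| Term | The three letters in $u'$ | Pair $e$ |
|---|---|---|
| $(x\prec_by)\succ_az$ | $x\,(\partial_{\theta'}\partial_a\partial_by)(\partial_{\theta''}z)$ | $xy$ |
| $x\succ_a(y\succ_bz)$ | $(\partial_{\theta'}\partial_ax)(\partial_{\theta''}\partial_by)\,z$ | $yz$ |
| $x\prec_a(y\succ_bz)$ | $(\partial_{\theta'}x)(\partial_{\theta''}\partial_a\partial_by)\,z$ | $yz$ |
| $(x\prec_by)\prec_az$ | $x\,(\partial_{\theta'}\partial_by)(\partial_{\theta''}\partial_az)$ | $xy$ |

Modulo $G_{s-1}$, only $[u,xy]$ from the first row and $[u,yz]$ from the third row remain. So (N2) proves (b).

**(c) Pairs sharing a bare letter.** Let $v\in\mathcal O(n-2)$ contain the letter $\partial_\theta w$. Replace that letter by $(\partial_{\theta'}\partial_ax)\,y\,(\partial_{\theta''}\partial_bz)$ to obtain $u_{\theta',\theta''}$. Substituting (N1) into $\hat v$ in the same way gives
$$\sum\big([u_{\theta',\theta''},xy]-[u_{\theta',\theta''},yz]\big)=0.\tag{3}$$
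Taking $\theta$ empty, we see that two pairs sharing a bare letter are equivalent if both their derived letters have order $1$.

We now apply these rules. If $u$ has only one bare letter, all its other letters have order $1$, and (c) applies. If $u$ has only one derived letter, its order is $n-1\ge2$, and (b) applies. So assume that $u$ has at least two letters of each kind.

*Commutative case.* Some letter has order at least $2$. By (b), all pairs containing it are equivalent. Every other pair is disjoint from one of these, because there are at least two bare letters. Now (a) finishes the proof.

*Associative case.* Label the pair in positions $i,i+1$ by $i$, and let $\Pi$ be the set of labels. By (a), labels at distance at least $2$ are equivalent. If $\max\Pi-\min\Pi\ge3$, every label is equivalent to one of the two extreme labels, and these are equivalent to each other. The cases $\Pi=\{i\}$ and $\Pi=\{i,i+2\}$ are clear. The case $\Pi=\{i,i+1\}$ is excluded, because one kind of letter would occur only once.

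This leaves $\Pi=\{i,i+1,i+2\}$, where $i$ and $i+2$ are equivalent. Up to left–right symmetry, the pattern of derived ($\mathsf d$) and bare ($\mathsf b$) letters is
$$\mathsf d\cdots\mathsf d\;\mathsf b\;\mathsf d\;\mathsf b\cdots\mathsf b,$$
with the isolated $\mathsf d$ in position $i+2$.

If that letter has order at least $2$, then (b) makes $i+1$ equivalent to $i+2$. If it has order $1$, apply (3) to positions $i,i+1,i+2$, with $u=u_{\theta,\varnothing}$. Every other monomial in (3) has the same pattern, and its isolated derived letter has order at least $2$. By the case just treated, its summand lies in $G_{s-1}$. Hence the summand of $u$ also lies in $G_{s-1}$, so $i$ is equivalent to $i+1$. ∎

## 3. Proof of Theorem A

### 3.1. The universal envelope

Let $F$ be the tensor algebra without unit on $K\langle\Omega\rangle\otimes D$. In the commutative case, take the symmetric algebra instead. Then $F$ is the free (commutative) $\Omega$-differential algebra on the module $D$. It is graded by weight, and
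$$F_{-1}=\bigoplus_n\mathcal O(n)\otimes_{S_n}D^{\otimes n}.$$
By Proposition 1, $D$ is an $\mathcal O$-algebra. Its structure map $\pi:F_{-1}\to D$ is a morphism of $\mathcal O$-algebras and is the identity on $D$.

Let $I$ be the differential ideal generated by the elements
$$x\,\partial_ay-x\prec_ay,\qquad(\partial_ax)y-x\succ_ay\qquad(x,y\in D,\ a\in\Omega).$$
Each generator $g$ has weight $-1$ and satisfies $\pi(g)=0$. The component $I_{-1}$ is spanned by the elements $f(g,x_2,\dots,x_n)$ with $f\in\mathcal O(n)$ and $x_i\in D$. Hence $\pi(I_{-1})=0$.

Put $U=F/I$. The map $D\to U_{-1}$ is injective, since $\pi$ induces a left inverse. It is surjective because $\mathcal O(2)$ generates $\mathcal O$. So $U_{-1}=D$.

Every letter has weight at least $-1$. A word of weight $-m<0$ therefore splits into $m$ consecutive words of weight $-1$: cut it where the running weight first reaches $-1,\dots,-(m-1)$. Thus
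$$U_{-m}=D^m\qquad(m\ge1),\tag{4}$$
where $D^m$ is the span of products of $m$ elements of $D$. Below, a factor $D^0$ is omitted.

### 3.2. The reduced envelope

Put $J_n=0$ for $n<0$, and
$$J_n=\{f\in U_n:\ D^ifD^j=0\text{ whenever }i+j=n+1\}\qquad(n\ge0).$$

**Lemma 2.** *$J=\bigoplus J_n$ is an ideal. It is stable under every homogeneous derivation of $U$ of degree $e\ge0$.*

*Proof.* The definition gives $DJ\subseteq J$. By (4), $U_kJ\subseteq J$ for $k<0$.

Now let $g\in U_k$ with $k\ge0$, let $f\in J_n$ with $n\geq 0$, and let $i+j=n+k+1$. If $j\ge n+1$, then $fD^j=0$. Otherwise $i>k$, and (4) gives $D^igfD^j\subseteq D^{i-k}fD^j=0$. So $gf\in J$. Right multiplication is treated symmetrically.

Let $E$ be a derivation of degree $e\ge0$. Take $X\in D^i$ and $Y\in D^j$ with $i+j=n+e+1$. Then
$$XE(f)Y=E(XfY)-E(X)fY-XfE(Y).$$
The elements $XfY$, $E(X)fY$ and $XfE(Y)$ lie in $J$ and have negative weight, so they vanish. Hence $E(f)\in J$. ∎

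Put $A=U/J$. This is a graded $\Omega$-differential algebra with $A_{-1}=D$, which proves part 1 of Theorem A. By construction, for $f\in A_n$ with $n\ge0$,
$$f=0\iff D^ifD^j=0\text{ whenever }i+j=n+1.\tag{5}$$

**Lemma 3.** *Let $\Phi:U\times\dots\times U\to A$ be a map of $k$ arguments that is a derivation in each argument and is homogeneous of degree $e\ge k-1$. If $\Phi$ vanishes whenever all its arguments lie in $D$, then $\Phi=0$.*

*Proof.* First let $k=1$. By (4), $\Phi$ vanishes in negative weights. Take $f\in U_n$ with $n\ge0$, and $X\in D^i$, $Y\in D^j$ with $i+j=n+e+1$. Then $0=\Phi(XfY)=X\Phi(f)Y$. So $\Phi(f)=0$ by (5).

For general $k$, it suffices to consider homogeneous arguments of weight at least $-1$, since these generate $U$. Fixing all but one such argument gives a derivation of nonnegative degree. The case $k=1$ therefore removes the restriction to $D$ one argument at a time. ∎

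Lemma 3 also applies to maps defined on $A$, by composing with $U\to A$.

A homogeneous Lie polynomial $r$ of degree $k$ in the $\partial_a$ is a derivation of $A$ of degree $k$. By Lemma 3, it vanishes if and only if $r(D)=0$. Since $r(D)\subseteq A_{k-1}$, this is equivalent to (1) by (5). This completes the proof of Theorem A. ∎

### 3.3. Other varieties

The following extension adapts the arguments of [KMS, KS3]. It is not needed for Theorems B and C.

Let $\mathrm{Var}$ be a variety of $K$-algebras with bilinear products, defined by multilinear identities. Count the opposite of each product among the products. Assume the *2-variety condition*: every expression $(xy)z$, formed with any two products, is a linear combination of expressions of the forms $(xz)y$ and $(yz)x$.

**Proposition 4.** *Let $\mathcal C$ be the class of $\mathrm{Var}$-algebras with derivations $\partial_a$, $a\in\Omega$, satisfying a given set of homogeneous Lie relations. Form $\prec_a,\succ_a$ for each product. If an algebra $D$ satisfies all multilinear identities that these operations satisfy throughout $\mathcal C$, then $D$ embeds into a member of $\mathcal C$.*

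*Proof.* Call a monomial *mixed* if it has both bare and derived letters. As in [KS3], every mixed monomial is a combination of monomials in the same letters, each containing a product of a bare letter and a derived letter.

To see this, use induction on length. Length two is clear. If one of the two factors is mixed, apply the induction hypothesis to it. Otherwise write the monomial as $(v_1v_2)v_3$, where $v_1v_2$ has letters of one kind and $v_3$ has letters of the other. The 2-variety condition rewrites it in terms with shorter mixed factors.

Let $\mathcal O_{\mathcal C}$ be the operad of multilinear elements of weight $-1$ in the free algebras of $\mathcal C$. The Leibniz expansion in (2), with induction on length and then on the number of bare letters, shows that the derived operations generate $\mathcal O_{\mathcal C}$. Hence $D$ is an $\mathcal O_{\mathcal C}$-algebra. The injectivity argument of §3.1 now applies verbatim to the free algebra of $\mathcal C$ on the module $D$. ∎

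## 4. Proof of Theorem B

Let $\mathcal H^+=V\mathcal H$ be the augmentation ideal of $\mathcal H$. The Lie algebra $V$ acts on $\operatorname{End}V$ by $z\cdot P=[\operatorname{ad}z,P]$. Identity (GD) says that
$$R_{[y,z]}=y\cdot R_z-z\cdot R_y.$$
So the rule $z\cdot\varepsilon=R_z$ makes $\operatorname{End}V\oplus K\varepsilon$ a $V$-module. Put $\rho(p)=p\cdot\varepsilon\in\operatorname{End}V$ for $p\in\mathcal H^+$. Then
$$\rho(z)=R_z,\qquad\rho(zp)=[\operatorname{ad}z,\rho(p)],\qquad\rho(t^{2m})=P_m(t).$$

We also have
$$x\circ_uy=\rho(yu)x\qquad(u\in\mathcal H).\tag{6}$$
This is clear for $u=1$. If it holds for $u$, then
$$x\circ_{zu}y=\rho(zyu)x-\rho([z,y]u)x=\rho(yzu)x,$$
so it holds for $zu$.

### 4.1. Condition 1 implies condition 2

Suppose $V$ lies in a differential Poisson algebra. Then $V$ acts on the derivations of the commutative product by $z\cdot\delta=[\{z,-\},\delta]$. The Leibniz rule and induction on the length of $u$ give
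$$x\circ_uy=x\,(u\cdot d)(y).$$
Products of this form satisfy (C1) and (C2).

### 4.2. Condition 2 implies condition 1

Let $\Omega$ be a basis of $\mathcal H$. By hypothesis, $V$ is a symmetric $\Omega$-Novikov algebra. Form the commutative algebras $F$, $U=F/I$ and $A=U/J$ of §3, and define $\partial_u$ for all $u\in\mathcal H$ by linearity. The differential ideal $I$ is generated by the elements
$$g(x,u,y)=x\,\partial_uy-x\circ_uy.$$
We construct a Poisson bracket on $A$ in three steps.

**Step 1: the action of $V$.** For $z\in V$, define a derivation $E_z$ of $F$ by
$$E_z(\partial_{u_1}\cdots\partial_{u_k}x)=\sum_i\partial_{u_1}\cdots\partial_{zu_i}\cdots\partial_{u_k}x+\partial_{u_1}\cdots\partial_{u_k}[z,x].$$
It has degree $0$, depends linearly on $z$, and satisfies $[E_z,\partial_u]=\partial_{zu}$. By the definition of $\circ_{zu}$,
$$E_z\,g(x,u,y)=g([z,x],u,y)+g(x,zu,y)+g(x,u,[z,y]).$$
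So $E_z$ descends to $U$. By Lemma 2 it descends to $A$.

**Step 2: Hamiltonian derivations.** Since $A$ is commutative, $\operatorname{Der}A$ is an $A$-module, and hence an $F$-module. Let $h:F\to\operatorname{Der}A$ be the derivation defined on the free generators by
$$h(\partial_{u_1}\cdots\partial_{u_k}x)=[\partial_{u_1},[\dots,[\partial_{u_k},E_x]\dots]].$$
If $f$ has weight $n$, then $h(f)$ has degree $n+1$. Moreover,
$$h(\partial_uf)=[\partial_u,h(f)],\tag{7}$$
because this equality holds on generators and is preserved under products.

Let $g=g(x,u,y)$. Then
$$h(g)=(\partial_uy)E_x-x\,\partial_{yu}-E_{x\circ_uy}.$$
Its value on $z\in V$ is
$$[x,z]\circ_uy-x\circ_{yu}z-[x\circ_uy,z].$$
This is zero, because (6) gives
$$x\circ_{yu}z=\rho(zyu)x=[z,x\circ_uy]-[z,x]\circ_uy.$$
Since $h(g)$ has degree $0$, Lemma 3 gives $h(g)=0$. By (7), $h$ kills all derivatives of $g$. These derivatives also map to zero in $A$, so $h(I)=0$. Thus $h$ is defined on $U$.

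**Step 3: the bracket.** Define $U\times U\to A$ by $\{f_1,f_2\}=h(f_1)(f_2+J)$. This is a biderivation of degree $1$, and it restricts to the given bracket on $V$.

Lemma 3 gives $\{f_1,f_2\}+\{f_2,f_1\}=0$. The bracket vanishes when its second argument lies in $J$, so it also vanishes when its first argument does. It therefore descends to a skew-symmetric biderivation of $A$, which is alternating since $\operatorname{char}K\ne2$.

The Jacobiator of a skew-symmetric biderivation of a commutative algebra is a derivation in each argument. Here it has degree $2$ and vanishes on $V$, so it is zero by Lemma 3. Thus $A$ is a Poisson algebra.

Finally, put $d=\partial_1$. By (7), $d$ is a derivation of the bracket. On $V=A_{-1}$ we have $x\,d(y)=x\circ y$. Hence $V$ is special.

### 4.3. Conditions 2 and 3

For $p,q\in\mathcal H^+$ and $u\in\mathcal H$, define
$$C(p,q)=[\rho(p),\rho(q)],$$
$$N(u,q)(x,y)=x\circ_u\rho(q)y-\rho(q)(x\circ_uy),$$
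$$B(u,q)(x,y)=N(u,q)(x,y)-N(u,q)(y,x).$$
By (6), condition 2 says exactly that $C=0$ and $B=0$.

Identity $(\mathrm I_m)$ is $C(t^{2m},t)=0$, and identity $(\mathrm{II}_m)$ is $B(1,t^{2m})=0$. So condition 2 implies condition 3 in any characteristic.

Conversely, assume condition 3 and $\operatorname{char}K=0$. The maps $C$ and $B$ are built from $V$-equivariant maps, so
$$z\cdot C(p,q)=C(zp,q)+C(p,zq),\qquad z\cdot B(u,q)=B(zu,q)+B(u,zq).\tag{8}$$

Take the arguments to be products of elements of $V$, and use induction on their total length $n$. Suppose that $C$ (or $B$) vanishes in total length less than $n$. Then two rules hold for it in length $n$:

- Reordering the factors within an argument does not change the value, because commutators shorten the product.
- By (8), moving one factor from the first argument to the second changes the sign. For $C$, both arguments must remain nonempty.

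**Vanishing of $C$.** The case $n=2$ is right commutativity of $\circ$. For $n\ge3$, put
$$c(t_1,\dots,t_n)=C(t_1\cdots t_{n-1},t_n).$$
This is symmetric in its first $n-1$ arguments. Moving $n-2$ factors and using $C(p,q)=-C(q,p)$ gives
$$c(t_1,\dots,t_n)=(-1)^{n-2}C(t_{n-1},t_1\cdots t_{n-2}t_n)=(-1)^{n-1}c(t_1,\dots,t_{n-2},t_n,t_{n-1}).$$

If $n$ is even, $c$ is symmetric in $t_{n-2},t_{n-1}$ and skew-symmetric in $t_{n-1},t_n$. This forces $c=0$.

If $n=2m+1$, then $c$ is totally symmetric, and $c(t,\dots,t)=0$ by $(\mathrm I_m)$. So $c=0$ by polarization.

By the two rules, every value of $C$ in length $n$ is a value of $\pm c$. Hence $C=0$.

**Vanishing of $B$.** Let $p,q\in\mathcal H^+$, and put $P=\rho(p)$ and $Q=\rho(q)$. By (6), $x\circ_py=[y,Px]-P[y,x]$. Therefore
$$N(p,q)(x,y)=[Qy,Px]-P[Qy,x]-Q[y,Px]+QP[y,x].$$
We have just proved that $PQ=QP$. It follows that $N(p,q)(x,y)=-N(q,p)(y,x)$, and so
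$$B(p,q)=B(q,p).\tag{9}$$

Now use induction on $n$. The case $n=1$ is left symmetry of $\circ$. For $n\ge2$, the map $b(t_1,\dots,t_n)=B(1,t_1\cdots t_n)$ is totally symmetric, and
$$B(t_1\cdots t_i,\;t_{i+1}\cdots t_n)=(-1)^i\,b(t_1,\dots,t_n)\qquad(0\le i<n).$$

If $n$ is odd, apply (9) with $p=t_1$ and $q=t_2\cdots t_n$. This gives $-b=b$, so $b=0$.

If $n=2m$, then $b(t,\dots,t)=0$ by $(\mathrm{II}_m)$, so $b=0$ by polarization.

Hence $B=0$, and Theorem B is proved. ∎

## 5. Proof of Theorem C

Fix $m\ge1$. We construct two GD algebras $X_m$ and $Y_m$. In both, all unlisted products of basis elements are zero, except those determined by skew-symmetry of the bracket. We set $e_{2m+1}=f_{2m+1}=0$.

The algebra $X_m$ has basis $t,e_1,\dots,e_{2m},w$, with
$$[t,e_i]=e_{i+1},\qquad t\circ t=e_1,\qquad t\circ e_{2m}=w,\qquad e_{2m}\circ t=-w.$$

The algebra $Y_m$ has basis $t,s,e_1,\dots,e_{2m},f_1,\dots,f_{2m},w$, with
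$$[t,e_i]=e_{i+1},\qquad[t,f_i]=f_{i+1},\qquad[e_i,f_{2m-i}]=(-1)^{i+1}w\quad(1\le i<2m),$$
$$t\circ t=e_1,\qquad s\circ t=f_1,\qquad t\circ f_{2m}=w,\qquad s\circ e_{2m}=-w.$$

Each algebra has two gradings.

- *Level.* The elements $t,s$ have level $0$, the $e_i,f_i$ have level $1$, and $w$ has level $2$. The bracket adds levels. The product $\circ$ adds levels and then adds $1$.
- *Length.* The elements $t,s$ have length $1$, the elements $e_i,f_i$ have length $i+1$, and $w$ has length $2m+2$. Both operations add lengths.

**Both algebras are GD algebras.** The span of the basis elements other than $t$ is an abelian or two-step nilpotent Lie algebra, and $\operatorname{ad}t$ is a derivation of it. For $Y_m$, this is the equality $[e_{i+1},f_j]+[e_i,f_{j+1}]=0$. So the Jacobi identity holds.

All $\circ$-products lie in the span of $e_1,f_1,w$. Since $2m>1$, these elements annihilate everything under $\circ$ on both sides. So the Novikov identities hold.

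Identity (GD) is alternating in $y,z$. It is trivial if $y$ or $z$ equals $s$, and also if the arguments have total level at least $2$. It remains to take $y=t$, with $x$ of level $0$ and $z$ of level $1$.

- In $X_m$, it reads $t\circ e_{i+1}=-e_{i+1}\circ t$, which holds.
- In $Y_m$, it reads $x\circ[t,z]=[x\circ t,z]$. Both sides equal $w$ for $(x,z)=(t,f_{2m-1})$. Both equal $-w$ for $(x,z)=(s,e_{2m-1})$. Both vanish for all other basis elements.

**$X_m$ violates $(\mathrm I_m)$.** We have $P_m(t)t=e_{2m}$ and $P_m(t)e_1=-e_{2m}\circ t=w$. At $x=t$, the left side of $(\mathrm I_m)$ is therefore $w$, and the right side is $-w$.

**$Y_m$ violates $(\mathrm{II}_m)$.** We have $P_m(t)t=e_{2m}$, $P_m(t)s=f_{2m}$ and $P_m(t)f_1=0$. At $x=t$, $y=s$, the left side of $(\mathrm{II}_m)$ is $2w$, and the right side is $0$.

**All the other identities hold.** Consider a monomial with exactly two occurrences of $\circ$. By the level grading, its value lies in $Kw$ and depends only on the level-$0$ components of its arguments. By the length grading, it then vanishes unless its degree is $2m+2$. Thus:

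$(*)$ *Both algebras satisfy every homogeneous identity of degree different from $2m+2$ whose monomials contain exactly two occurrences of $\circ$.*

In particular, both satisfy $(\mathrm I_k)$ and $(\mathrm{II}_k)$ for all $k\ne m$.

The algebra $X_m$ satisfies $(\mathrm{II}_m)$, because this identity is alternating in $x,y$ and the level-$0$ part of $X_m$ is one-dimensional.

The algebra $Y_m$ satisfies $(\mathrm I_m)$. In each monomial of this identity, the outer $\circ$ has a left factor of positive level, and all such products vanish in $Y_m$.

This proves the independence statement.

**There is no finite basis.** By Theorem B, special GD algebras are defined by the GD axioms together with (C1) and (C2), where $a,b$ range over products of further variables. These additional identities are multilinear, and each of their monomials contains exactly two occurrences of $\circ$.

Taking consequences never lowers degree. So every special identity of degree less than $2m+2$ follows from the defining identities of degree less than $2m+2$. By $(*)$, all of these hold in $X_m$.

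On the other hand, $X_m$ violates $(\mathrm I_m)$, which holds in every special GD algebra by §§4.1 and 4.3. So $X_m$ is not special, and it has dimension $2m+2$.

Any finite set of special identities therefore holds in the non-special algebra $X_m$ for all sufficiently large $m$. Hence no finite set defines the variety. ∎
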